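\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{\large\bf Convergence Rates of the Randomized Exchange Algorithm for Optimal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the randomized exchange algorithm (REX) for optimal approximate designs. It is used for D-, A-, and I-optimality, but its convergence was established only for the D-criterion, and without a rate. We prove that the unmodified algorithm converges under every Kiefer criterion of finite order, for univariate or multivariate responses, and for every outcome of its randomization. The error after $N$ iterations is $O(1/N)$, uniformly in the number of candidate settings. On a finite design space, both the criterion values and the weights converge geometrically, even if the optimal design is not unique. For D-optimality we obtain a polynomial iteration bound that involves neither the size of the design space nor a condition number. Two examples show that no such bound holds for A-optimality, and that the algorithm can fail under E-optimality.
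\end{abstract}

\section{Introduction}\label{sec:intro}

Optimal designs for experiments with several factors are rarely available in closed form. In a response surface study, or in a dose-finding trial with a categorical outcome, one typically lists many candidate settings and searches numerically for the best allocation of experimental units among them. The list may contain millions of settings, while an optimal design uses only a few. Our aim is to determine whether, and how fast, one of the leading algorithms for this task finds the optimum.

Early algorithms move the current design towards one setting at a time (Fedorov, 1972). The vertex exchange method of B\"ohning (1986) instead transfers weight from the worst support point to the best candidate, and exchanges are also part of the cocktail algorithm (Yu, 2011). The {\it randomized exchange algorithm} (REX) of Harman, Filov\'a and Richt\'arik (2020) follows each B\"ohning exchange with a sweep of further exchanges in random order. In their comparisons it matched or outperformed the best competing methods. They provided step lengths for the D- and A-criteria, the latter also covering I-optimality, and proved convergence for the D-criterion. A version for multivariate responses was proposed by Somogyi, Rosa and Harman (2025). To our knowledge, convergence under A-optimality has remained open, and no rate is known for REX under any criterion.

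More is known about other algorithms. For D-optimality with $p$ parameters, vertex direction methods reach efficiency $1-\epsilon$ in $O(p/\epsilon)$ iterations after an initial phase (Khachiyan, 1996; Todd and Y{\i}ld{\i}r{\i}m, 2007). With away steps they converge geometrically (Ahipa\c{s}ao\u{g}lu, Sun and Todd, 2008; Zhao, 2023). These analyses use the fact that a step either makes substantial progress or reduces the support. An exchange may do neither, since it can carry a very small weight to a previously unused setting. Because of such {\it swaps}, the rate obtained by Lacoste-Julien and Jaggi (2015) for the pairwise Frank--Wolfe method, of which B\"ohning's method is a special case, loses a factor of order $m!$ when there are $m$ candidates. A similar difficulty arises for support vector machines (Ramesh et al., 2023). One remedy is to change the algorithm so that swaps cannot occur (Tsuji, Tanaka and Pokutta, 2022). In REX they can occur, and whenever the leading exchange is a swap, the sweep is restricted as well.

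We show that the restricted sweep nevertheless controls the swaps, at a cost that depends only on the number $L$ of candidates used in the sweep. This has three consequences: (i) REX converges at rate $O(1/N)$ under every Kiefer criterion of finite order, uniformly in $m$; (ii) on a finite design space the convergence is geometric, with no uniqueness or nondegeneracy assumption; (iii) for D-optimality, $O(L^4p/\epsilon)$ iterations suffice after an initial phase. The information matrix at a single setting may have any rank.

Some ingredients of the proofs come from earlier work. Charging support-reducing steps to earlier increases of the support is standard for away-step methods (Todd and Y{\i}ld{\i}r{\i}m, 2007; Lacoste-Julien and Jaggi, 2015). Our use of Hoffman's bound follows Beck and Shtern (2017). The idea that a greedy rule runs out of blocked variables while the gradient is nearly constant appears, in asymptotic form, in Lin (2001). The new step is the analysis of the sweep in Theorem~\ref{thm:window}.

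Section~\ref{sec:rex} describes the design problem and the algorithm; Section~\ref{sec:progress} bounds the progress made by consecutive iterations; Section~\ref{sec:conv} gives the convergence results and two examples that mark their limits; Section~\ref{sec:disc} discusses what remains open. All proofs are in the Supplementary Materials at the end of the paper.

\section{Optimal Designs and the Randomized Exchange Algorithm}\label{sec:rex}

In this section we introduce the criteria and the algorithm. Consider a model with $p$ parameters and a design space ${\cal X}$. One observation at $x\in{\cal X}$ has a positive semidefinite $p\times p$ information matrix $\bA_x$. We assume that $\{\bA_x : x\in{\cal X}\}$ is compact, as it is when ${\cal X}$ is finite. A {\it design} $\bw=(w_x)$ is a probability vector on ${\cal X}$ with finite support, and its information matrix is $\bM(\bw)=\sum_x w_x\bA_x$.

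\begin{example}\label{ex:logit}{\rm
For a linear model with regressors $\bff(x)$, we have $\bA_x=\bff(x)\bff(x)^T$. For a baseline-category logit model with the same regressors in every category,
\[
\bA_x=\left({\rm diag}(\boldsymbol\pi_x)-\boldsymbol\pi_x\boldsymbol\pi_x^T\right)\otimes \bff(x)\bff(x)^T,
\]
where $\boldsymbol\pi_x$ lists the probabilities of the non-baseline categories at the assumed parameter value. With three or more categories, the rank of $\bA_x$ exceeds one whenever $\bff(x)\neq{\mathbf 0}$. We return to this model in Section~\ref{sec:D}.
\hfill{$\Box$}}\end{example}

We maximize $\Phi(\bM(\bw))$ for a criterion $\Phi$ that satisfies the following condition.
\begin{itemize}
\item[(C)] On positive definite matrices, $\Phi$ is twice continuously differentiable with a negative definite Hessian. On singular matrices $\Phi=-\infty$, and $\Phi(\bM)\to-\infty$ as $\bM$ tends to a singular matrix.
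\end{itemize}
Condition (C) holds for $\Phi_0(\bM)=\log|\bM|$ and for $\Phi_q(\bM)=-\tr(\bM^{-q})$, $0<q<\infty$ (Appendix~\ref{app:kiefer}). Up to increasing transformations, which do not affect the algorithm, these are the criteria of Kiefer (1974) of finite order. The D- and A-criteria are $\Phi_0$ and $\Phi_1$, and the I-criterion is $\Phi_1$ after a linear reparametrization.

For a nonsingular design, define the {\it sensitivities} and the {\it gap}
\[
g_x=\tr\{\nabla\Phi(\bM(\bw))\bA_x\},\qquad
\Gamma(\bw)=\max_{x\in{\cal X}} g_x-\min_{x:\,w_x>0}g_x .
\]
Let $\bM^*$ be the optimal information matrix, which is unique by (C), and let $h(\bw)=\Phi(\bM^*)-\Phi(\bM(\bw))$. By concavity,
\begin{equation}\label{eq:hgap}
h(\bw)\leq \max_x g_x-\sum_x w_xg_x\leq\Gamma(\bw).
\end{equation}

The {\it exchange} between settings $k$ and $l$ replaces $(w_k,w_l)$ by $(w_k-\alpha,w_l+\alpha)$, where $\alpha$ maximizes
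\[
\psi(t)=\Phi\left(\bM(\bw)+t(\bA_l-\bA_k)\right),\qquad -w_l\leq t\leq w_k .
\]
The maximizer is unique unless $\bA_k=\bA_l$, in which case we take $\alpha=0$. Weight can only move to the setting with the larger sensitivity. The {\it gain} of the exchange is $\psi(\alpha)-\psi(0)$. The exchange is {\it nullifying} if $\alpha=w_k$ or $\alpha=-w_l$. Exchanges with $\alpha=0$ change nothing and are not counted as performed.

\bigskip\noindent
{\it One iteration of REX, given an integer $L\geq1$:}
\begin{itemize}
\item[$1^\circ$] Perform the {\it leading exchange}, between a support point of smallest sensitivity and a point of ${\cal X}$ of largest sensitivity.
\item[$2^\circ$] Let $S$ be the support. Let $T$ be a set of at most $L$ settings that contains a point of largest sensitivity. Put $S$ and $T$ in some order.
\item[$3^\circ$] For each $l\in T$ in turn, make a {\it pass} through $S$, examining the exchange between $k$ and $l$ once for each $k\in S$. If the leading exchange was not nullifying, perform every examined exchange. Otherwise, perform only the nullifying ones.
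\end{itemize}

The algorithm starts at a nonsingular design $\bw^0$ with $s_0$ support points, and remains at a design once $\Gamma=0$. We write $\bw^N$ for the design after $N$ iterations and $h_N=h(\bw^N)$.

\begin{remark}{\rm
Harman et al.\ (2020) take $T$ to be the $L$ settings of largest sensitivity, use $L=4p$ in their computations, and choose both orders uniformly at random. Our results hold for all choices allowed in $2^\circ$. Each of $S$ and $T$ may be determined either just before or just after the leading exchange.
}\end{remark}

\section{Progress Made by Consecutive Iterations}\label{sec:progress}

The leading exchange can have an arbitrarily small gain even when the gap is large. In order to obtain a rate, we therefore group iterations into blocks whose gain can be bounded from below.

We first need two properties of single exchanges. A sequence of consecutive iterations is called {\it $a$-regular} if the following hold at every design it visits, including the designs visited within a sweep.
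\begin{itemize}
\item[(R1)] A performed exchange with gain $G$ changes no sensitivity by more than $\sqrt{aG}$.
\item[(R2)] If $w_k>0$ and $D=g_l-g_k>0$, then the exchange between $k$ and $l$ has $\alpha\geq\tau$ and gain at least $\tau D/2$, where $\tau=\min\{w_k,D/a\}$.
\end{itemize}

By (C), the set ${\cal K}=\{\bM(\bw):h(\bw)\leq h_0\}$ is a compact convex set of positive definite matrices. Hence there are constants $0<\mu\leq\Lambda$ such that
\begin{equation}\label{eq:hess}
\mu\|\bH\|^2\leq-\nabla^2\Phi(\bM)[\bH,\bH]\leq\Lambda\|\bH\|^2
\end{equation}
for all $\bM\in{\cal K}$ and all symmetric $\bH$, where $\|\cdot\|$ is the Frobenius norm. Let $d=\max_x\|\bA_x\|$.

\begin{lemma}\label{lem:regular}
Under condition {\rm (C)}, the whole run of the algorithm is $a$-regular with $a=4\Lambda^2d^2/\mu$.
\end{lemma}

We distinguish three kinds of iterations. An iteration is {\it full} if its leading exchange is not nullifying. In any other iteration only nullifying exchanges are performed, and none of them enlarges the support. Such an iteration is {\it shrinking} if the support size decreases, and {\it stalled} if it stays the same. By (R2), a full iteration that starts with $\Gamma\geq\delta$ gains at least $\delta^2/(2a)$. The following theorem gives a comparable bound for stalled iterations. Throughout, $\kappa=1152L^3$.

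\begin{theorem}\label{thm:window}
Consider $L+2$ consecutive stalled iterations.
\begin{itemize}
\item[(1)] They perform at most $18L^3$ exchanges.
\item[(2)] If they are $a$-regular and each starts with $\Gamma\geq\delta>0$, then their total gain is at least $\delta^2/(\kappa a)$.
\end{itemize}
\end{theorem}

Neither statement involves the support size, although a sweep examines up to $L|S|$ pairs. The reason for (2) is that a small weight at a poor setting is removed by the pass belonging to the best candidate, unless that weight is then located in $T$. At most $L$ weights can escape in this way.

Now fix $N$. We cut each maximal run of stalled iterations among the first $N$ iterations into disjoint {\it windows} of $L+2$ consecutive iterations, leaving at most $L+1$ iterations over. A {\it block} is either a window or a full iteration. Its {\it score} $\omega$ is $1$ for a window and $L+2$ for a full iteration. Since $\kappa\geq2(L+2)$, an $a$-regular block whose iterations all start with $\Gamma\geq\delta$ has
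\begin{equation}\label{eq:block}
\mbox{total gain}\ \geq\ \omega\delta^2/(\kappa a).
\end{equation}

\begin{theorem}\label{thm:count}
Suppose each of the first $N$ iterations starts with $\Gamma>0$. Then the total score $J$ of their blocks satisfies $J\geq N/(L+2)-s_0$.
\end{theorem}

\section{Convergence of the Algorithm}\label{sec:conv}

We now combine \eqref{eq:block} with Theorem~\ref{thm:count}. We treat general design spaces first, then finite ones, and then the D-criterion. In Sections~\ref{sec:general} and~\ref{sec:finite}, $a$ is the constant of Lemma~\ref{lem:regular}.

\subsection{General design spaces}\label{sec:general}

\begin{theorem}\label{thm:sublinear}
Under condition {\rm (C)}, every run of the algorithm satisfies
\[
h_N\leq\frac{(L+2)\max\{2\kappa a,\ (L+2)h_0\}}{N-(L+2)s_0},\qquad N>(L+2)s_0 .
\]
In particular, $\bM(\bw^N)\to\bM^*$ under the A-criterion, the I-criterion, and every Kiefer criterion of finite order.
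\end{theorem}

Apart from $L$, $s_0$ and $h_0$, the bound depends only on $\mu$, $\Lambda$ and $d$. Values of these constants for a compact region remain valid for every grid in it that contains the support of $\bw^0$. Refining the grid therefore does not weaken the guarantee.

\subsection{Finite design spaces}\label{sec:finite}

Suppose ${\cal X}$ consists of $m$ settings. By Hoffman's bound (Appendix~\ref{app:hoffman}), there is a constant $\theta>0$ such that every design $\bw$ has an optimal design $\bw^*$ with
\begin{equation}\label{eq:hoffman}
\|\bw-\bw^*\|_1\leq\theta\|\bM(\bw)-\bM^*\| .
\end{equation}
Let $g_x^*$ be the sensitivities at $\bM^*$ and let $E=\{x:g_x^*=\max_y g_y^*\}$. By the general equivalence theorem (Kiefer, 1974), every optimal design is supported in $E$.

\begin{theorem}\label{thm:linear}
Suppose {\rm (C)} holds and ${\cal X}$ is finite. Define
\[
\rho=\left(1+\frac{2(L+2)\mu}{\kappa a\theta^2}\right)^{-1/(L+2)^2}<1 .
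\]
Then every run of the algorithm has the following properties:
\begin{itemize}
\item[(1)] $h_N\leq h_0\,\rho^{N-(L+2)s_0}$ for all $N$;
\item[(2)] there is an optimal design $\bw^\infty$ with $\|\bw^N-\bw^\infty\|_1=O(\rho^{N/2})$;
\item[(3)] $\bw^N$ is supported in $E$ for all sufficiently large $N$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
Optimal designs for symmetric factorial problems are often not unique, and they may give zero weight to some points of $E$. Theorem~\ref{thm:linear} allows both. The limit $\bw^\infty$ may then depend on the random orders, but $\rho$ does not.
}\end{remark}

\subsection{D-optimal designs}\label{sec:D}

For the D-criterion, the constants $\mu$, $\Lambda$ and $d$ can be eliminated. Here $g_x=\tr(\bM^{-1}\bA_x)$ and $\sum_xw_xg_x=p$. The arithmetic-geometric mean inequality gives the familiar bound on the D-efficiency,
\begin{equation}\label{eq:eff}
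{\rm eff}(\bw)=\left(|\bM(\bw)|/|\bM^*|\right)^{1/p}\geq p/\max_x g_x .
\end{equation}
The usual stopping rule terminates the algorithm once the right side is at least $1-\epsilon$.

\begin{theorem}\label{thm:D}
There is an absolute constant $C$ such that, for the D-criterion and $0<\epsilon\leq1/2$, every run of the algorithm meets the stopping rule within
\[
(L+2)s_0+CL^4p\left(\frac1\epsilon+\log\frac1{{\rm eff}(\bw^0)}\right)
\]
iterations.
\end{theorem}

For bounded $L$, the term $p/\epsilon$ has the same order as in the bounds of Khachiyan (1996) and Todd and Y{\i}ld{\i}r{\i}m (2007) for vertex direction methods.

\medskip\noindent
{\bf Example~\ref{ex:logit}.} {\it (continued)}\quad
Some category probabilities may be very close to zero, so that the information matrices are badly conditioned. Theorem~\ref{thm:D} is unaffected. Given $p$, $L$, $s_0$ and the initial efficiency, the same bound holds for every assumed parameter value and every grid of settings.
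\hfill{$\Box$}

\subsection{Limits of the results}\label{sec:limits}

One may ask whether Theorem~\ref{thm:D} extends to the A-criterion, and whether Theorem~\ref{thm:sublinear} extends to the Kiefer criterion of infinite order. Both answers are negative, already for linear models with $p=2$.

\begin{example}\label{ex:A} {\bf A-optimality} {\rm
Take the three regressors $(1,0)^T$, $(2,R)^T$, $(2,-R)^T$, where $R\geq6$, with weights $1-u-v$, $u$, $v$. The first diagonal entry of $\bM^{-1}$ is $1/c$, where
\[
c=1-(u+v)+\frac{16uv}{u+v}\leq1+3(u+v)\leq4 .
\]
The design $u=v=1/2$ has $\tr(\bM^{-1})=1/4+1/R^2$, so the optimal value lies in $[1/4,5/18]$. Start at $u=v=1/R$. Then $\tr(\bM^{-1})=R/(R+6)+1/(2R)<1$, and the initial A-efficiency exceeds $1/4$.

Every design visited has $\tr(\bM^{-1})<1$, hence $c>1$. This gives $(u+v)^2<16uv$, and so $u+v<16\min\{u,v\}$. An exchange leaves one of $u$, $v$, $u+v$ unchanged, and therefore multiplies $u+v$ by at most $16$. An iteration performs at most $10$ exchanges. An A-efficiency of $1/2$ requires $c>9/5$, and so $u+v>1/4$. Reaching it takes more than $\frac1{40}\log_2(R/8)$ iterations. Thus no bound in terms of $p$, $m$, $L$, $s_0$, $\epsilon$ and the initial efficiency is possible.
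\hfill{$\Box$}}\end{example}

\begin{example}\label{ex:E} {\bf E-optimality} {\rm
Take the regressors $(1,0)^T$, $(0,1)^T$, $(2,2)^T$, $(2,-2)^T$ and the design $(1/2,1/2,0,0)$, for which $\bM={\mathbf I}/2$. No two regressors are parallel, so $\bA_l-\bA_k$ has a negative eigenvalue whenever $k\neq l$. Every transfer of weight between two settings therefore lowers the smallest eigenvalue of $\bM$, and no exchange moves. The design $(0,0,1/2,1/2)$ has $\bM=4{\mathbf I}$, so the algorithm remains at E-efficiency at most $1/8$.
\hfill{$\Box$}}\end{example}

\section{Discussion}\label{sec:disc}

Within Kiefer's family, REX converges from every nonsingular start in every model exactly when the order of the criterion is finite. Existing implementations need no change for this guarantee to apply, provided that the exchanges are computed exactly.

Our bounds hold for the worst orders in step $2^\circ$, and they credit a full iteration only with the gain of its leading exchange. They therefore grow with $L$, although the sweep is what makes REX fast in practice. We do not claim that the factor $L^4$ is sharp. An analysis that benefits from the random orders would be of interest.

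Condition (C) excludes criteria such as $c$- and $D_s$-optimality, whose optimal designs may be singular. We also have not treated upper bounds on the weights. These allow an exchange to be blocked at the receiving setting as well, and Theorem~\ref{thm:window} would need a new argument.

\appendix
\section{Appendix}

\subsection{Condition (C) for Kiefer's criteria}\label{app:kiefer}

Each $\Phi_q$ has the form $\tr f(\bM)$, with $f(t)=\log t$ or $f(t)=-t^{-q}$. In an eigenbasis of $\bM$, with eigenvalues $\lambda_i$, the Daleckii--Krein formula (Bhatia, 1997, Chapter~V) gives
\[
\nabla^2\Phi(\bM)[\bH,\bH]=\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}H_{ij}^2 ,
\]
where the quotient means $f''(\lambda_i)$ if $\lambda_i=\lambda_j$. Since $f''<0$ and $f(t)\to-\infty$ as $t\downarrow0$, condition (C) follows.

\subsection{Hoffman's bound}\label{app:hoffman}

Hoffman (1952) proved that, for a consistent finite system of linear equations and inequalities, the distance from any point to the solution set is at most a constant times the violation of the system at that point. The constant depends only on the system and the norms. Applying this to $\bw\geq{\mathbf 0}$, $\sum_xw_x=1$, $\bM(\bw)=\bM^*$ gives \eqref{eq:hoffman}.

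\section*{Supplementary Materials}
\renewcommand{\thesection}{S}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection{Proofs for Section~\ref{sec:progress}}

\noindent{\bf Proof of Lemma~\ref{lem:regular}:}
Consider an exchange with $w_k>0$ and $D=g_l-g_k=\psi'(0)>0$. Then $\alpha>0$ and $\psi'(\alpha)\geq0$, with equality if $\alpha<w_k$. We first note that (R2) follows from
\begin{equation}\label{eq:deriv}
\psi'(t)\geq D-at,\qquad 0\leq t\leq\min\{\alpha,D/a\}.
\end{equation}
Indeed, $\alpha<\tau$ would give both $\psi'(\alpha)=0$ and $\psi'(\alpha)\geq D-a\alpha>0$. So $\alpha\geq\tau$, and the gain is at least $\psi(\tau)-\psi(0)\geq\tau D-a\tau^2/2\geq\tau D/2$.

Put $\bH=\bA_l-\bA_k$. Since $\psi$ increases on $[0,\alpha]$, we have $\bM+t\bH\in{\cal K}$ on this interval. By \eqref{eq:hess}, $\psi''\geq-4\Lambda d^2\geq-a$ there, which proves \eqref{eq:deriv}. Also by \eqref{eq:hess}, the gain satisfies
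\begin{equation}\label{eq:gainmove}
G\geq\alpha\psi'(\alpha)+\frac\mu2\|\alpha\bH\|^2\geq\frac\mu2\|\alpha\bH\|^2 .
\end{equation}
Each sensitivity changes by at most $\Lambda d\|\alpha\bH\|\leq\Lambda d\sqrt{2G/\mu}\leq\sqrt{aG}$. This is (R1).
\hfill{$\Box$}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:window}:}
In a stalled iteration, every performed exchange moves the entire weight of one setting to a setting of weight zero. Otherwise the support size would decrease and could not recover within the iteration. We may therefore regard the design as a fixed collection of {\it particles}, which occupy distinct settings and keep their weights throughout the $L+2$ iterations.

\smallskip\noindent{\it Part (1).}
Fix one of the iterations. The number of particles is $|S|$. A particle outside $S$ lies in $T$ or at the destination of the leading exchange. Hence at most $L+1$ points of $S$ are empty at any time.

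In the pass belonging to $l\in T$, the performed exchanges alternately fill and empty $l$. A point $k\in S$ with $k\neq l$ takes part in only one examined exchange of this pass. So each exchange that empties $l$ uses a different point of $S$ that was empty when the pass began. There are at most $L+1$ such exchanges, and at most $L+2$ that fill $l$. Including the leading exchange, the iteration performs at most $1+L(2L+3)=(L+1)(2L+1)$ exchanges. The total is at most $(L+2)(L+1)(2L+1)\leq18L^3$.

\smallskip\noindent{\it Part (2).}
Let $G$ be the total gain. For each performed exchange take the largest absolute change of a sensitivity, and let $V$ be the sum of these numbers. By (R1), part (1) and the Cauchy--Schwarz inequality, $V^2\leq18L^3aG$. If $V>\delta/8$, then $G\geq\delta^2/(\kappa a)$ and we are done. Assume from now on that $V\leq\delta/8$.

Let $\gamma$ be the largest sensitivity at the beginning of the first iteration. The largest sensitivity always lies in $[\gamma-V,\gamma+V]$. Consequently, if a setting $l$ has the largest sensitivity at some time, then
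\begin{equation}\label{eq:top}
g_l\geq\gamma-2V\geq\gamma-\delta/4\quad\mbox{at all times.}
\end{equation}
Define the {\it level} of a particle as the current sensitivity of the setting it occupies. A particle only moves to a setting whose sensitivity, just before the move, exceeds its level. Its level therefore falls by at most $V$ over any time interval.

Let $P_j$ be the particle moved by the leading exchange of iteration $j$, $j=1,\ldots,L+2$. Just before this exchange its level is at most $\gamma+V-\delta$, because $\Gamma\geq\delta$. Hence
\begin{equation}\label{eq:low}
\mbox{the level of $P_j$ is at most $\gamma-3\delta/4$ at all times before this exchange.}
\end{equation}
The exchange sends $P_j$ to a setting of sensitivity at least $\gamma-V$, so its level is at least $\gamma-2V\geq\gamma-\delta/4$ at all later times. In particular, $P_1,\ldots,P_{L+2}$ are distinct.

Now let $S$ and $T$ be the sets of the first iteration, and let $l^*\in T$ be the point of largest sensitivity required in step $2^\circ$. The $L+1$ particles $P_2,\ldots,P_{L+2}$ lie in $S$ when the first sweep begins, and they stay in $S\cup T$ during it. Since $|T|\leq L$, one of them, say $P_j$, occupies a point $k\in S\setminus T$ when the pass belonging to $l^*$ begins. It is still there when the pair $(k,l^*)$ is examined. At that moment $g_{l^*}-g_k\geq\delta/2$, by \eqref{eq:top} and \eqref{eq:low}.

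Suppose the weight of $P_j$ were at most $\delta/(2a)$. By (R2) the exchange between $k$ and $l^*$ would be nullifying, so it would be performed. By \eqref{eq:top} the level of $P_j$ would become at least $\gamma-\delta/4$, which contradicts \eqref{eq:low} because $j\geq2$. So the weight of $P_j$ exceeds $\delta/(2a)$. Applying (R2) to the leading exchange of iteration $j$, where $D\geq\delta$, we get $G\geq\delta^2/(4a)\geq\delta^2/(\kappa a)$.
\hfill{$\Box$}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:count}:}
Let $N_1$, $N_2$, $N_3$ be the numbers of full iterations, shrinking iterations and windows, so that $J=(L+2)N_1+N_3$. A full iteration adds at most $L+1$ support points, and a shrinking iteration reduces the support size by at least one. The support is never empty, so $N_2\leq s_0-1+(L+1)N_1$. The stalled iterations form at most $N_1+N_2+1$ maximal runs. Therefore
\begin{align*}
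N&\leq N_1+N_2+(L+2)N_3+(L+1)(N_1+N_2+1)\\
&\leq(L+2)(N_1+N_2+N_3+1)\ \leq\ (L+2)(s_0+J).
\end{align*}
\hfill{$\Box$}

\subsection{Proofs for Section~\ref{sec:conv}}

The blocks are disjoint in time, and $h(\bw)$ never increases along a run. For a given block, we write $h$ and $h'$ for the errors at its beginning and at its end. Each iteration of the block starts with error at least $h'$. We also use
\begin{equation}\label{eq:growth}
h(\bw)\geq\frac\mu2\|\bM(\bw)-\bM^*\|^2\qquad\mbox{for }\bM(\bw)\in{\cal K},
\end{equation}
which follows from \eqref{eq:hess} and the first-order optimality of $\bM^*$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:sublinear}:}
We may assume $h_N>0$. By \eqref{eq:hgap} and \eqref{eq:block}, each block satisfies $h-h'\geq\omega h'^2/(\kappa a)$. If $h'\geq h/2$, then
\[
\frac1{h'}-\frac1h=\frac{h-h'}{hh'}\geq\frac{\omega}{2\kappa a}.
\]
If $h'<h/2$, then $1/h'-1/h>1/h_0\geq\omega/\{(L+2)h_0\}$. Summing over the blocks gives $1/h_N\geq J/\max\{2\kappa a,(L+2)h_0\}$. The bound now follows from Theorem~\ref{thm:count}, and the convergence of $\bM(\bw^N)$ from \eqref{eq:growth}.
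\hfill{$\Box$}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:linear}:}

\noindent{\it Part (1).}
For a visited design $\bw$, choose $\bw^*$ as in \eqref{eq:hoffman}. The entries of $\bw^*-\bw$ sum to zero, and its negative entries lie in the support of $\bw$. By concavity, \eqref{eq:hoffman} and \eqref{eq:growth},
\[
h(\bw)\leq\sum_x(w_x^*-w_x)g_x\leq\frac12\Gamma(\bw)\|\bw^*-\bw\|_1
\leq\frac\theta2\Gamma(\bw)\sqrt{2h(\bw)/\mu}.
\]
Thus $\Gamma(\bw)^2\geq2\mu h(\bw)/\theta^2$. Put $z=2(L+2)\mu/(\kappa a\theta^2)$. By \eqref{eq:block}, and since $\omega\leq L+2$, each block satisfies
\[
h\geq h'\left(1+\frac{\omega z}{L+2}\right)\geq h'(1+z)^{\omega/(L+2)} .
\]
If $h_N>0$, multiplying over the blocks gives $h_N\leq h_0(1+z)^{-J/(L+2)}$, and Theorem~\ref{thm:count} yields (1).

\smallskip\noindent{\it Part (2).}
If all $\bA_x$ are equal there is nothing to prove. Otherwise let $d_0$ be the smallest nonzero value of $\|\bA_l-\bA_k\|$. Iteration $N+1$ performs at most $1+mL$ exchanges, each with gain at most $h_N$. By \eqref{eq:gainmove},
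\[
\|\bw^{N+1}-\bw^N\|_1\leq\frac{2(1+mL)}{d_0}\sqrt{2h_N/\mu}=O(\rho^{N/2}).
\]
So $\bw^N$ converges at the stated rate, and its limit is optimal because $h_N\to0$.

\smallskip\noindent{\it Part (3).}
Assume $E\neq{\cal X}$, and define $\beta>0$ by $3\beta=\max_yg_y^*-\max_{x\notin E}g_x^*$. By \eqref{eq:growth}, from some iteration on, every visited design has $|g_x-g_x^*|<\beta$ for all $x$. The sensitivity of any point in $E$ then exceeds that of any point outside $E$ by more than $\beta$. In particular, no weight leaves $E$. By part (2), we may also assume that each of these iterations starts with all weights outside $E$ at most $\beta/a$.

Suppose such an iteration starts with some weight outside $E$. Its leading exchange goes from a point outside $E$ to a point of $E$, and it is nullifying by (R2). The sweep then performs only nullifying exchanges, which cannot increase the number of support points outside $E$. This number therefore drops in each iteration until it is zero, and it stays zero afterwards.
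\hfill{$\Box$}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:D}:}
Write $\bar g=\max_xg_x$ and $\eta(\bw)=1-p/\bar g$. By \eqref{eq:hgap}, $\Gamma(\bw)\geq\eta(\bw)\bar g$.

\smallskip\noindent{\it Step 1: Single exchanges.}
Consider an exchange with $w_k>0$ and $D=g_l-g_k>0$. Let $\lambda_1,\ldots,\lambda_p$ be the eigenvalues of $\bM^{-1/2}(\bA_l-\bA_k)\bM^{-1/2}$, so that
\[
|\bM+t(\bA_l-\bA_k)|=|\bM|\prod_{i=1}^p(1+t\lambda_i).
\]
The $\lambda_i$ are the eigenvalues of a difference of two positive semidefinite matrices with traces $g_l$ and $g_k$. Hence $|\lambda_i|\leq\bar g$ and $\sum_i\lambda_i^2\leq2\bar g^2$. For $0\leq t\leq1/(2\bar g)$,
\[
D-\psi'(t)=t\sum_i\frac{\lambda_i^2}{1+t\lambda_i}\leq4\bar g^2t .
\]
If $a\geq4\bar g^2$, then $D/a\leq1/(4\bar g)$, so \eqref{eq:deriv} holds. Thus (R2) holds at the current design for every $a\geq4\bar g^2$.

Next let $\bM'$ be the information matrix after the exchange, and let $r_1,\ldots,r_p$ be the eigenvalues of $(\bM')^{-1}\bM$. Then $\sum_i(1-r_i)=\alpha\psi'(\alpha)\geq0$. Using $\log r\leq2(\sqrt r-1)$, we find that the gain satisfies
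\[
G=-\sum_i\log r_i\geq\sum_i(r_i-1-\log r_i)\geq\sum_i(\sqrt{r_i}-1)^2 .
\]
In the Loewner order, $(\bM')^{-1}$ lies between $(\min_i r_i)\bM^{-1}$ and $(\max_i r_i)\bM^{-1}$. So if $G\leq1$, the new sensitivities satisfy
\begin{equation}\label{eq:ratio}
(1-\sqrt G)^2g_x\leq g_x'\leq(1+\sqrt G)^2g_x,\qquad |g_x'-g_x|\leq3\sqrt G\,g_x .
\end{equation}

\smallskip\noindent{\it Step 2: Blocks.}
Put $\kappa'=144\kappa$. We claim that a block whose iterations all start with $\eta(\bw)\geq\eta_0>0$ gains at least $\omega\eta_0^2/\kappa'$.

For a full iteration, (R2) with $a=4\bar g^2$ gives a gain of at least $\eta_0^2/8$, which suffices. For a window the claim is clear if the total gain exceeds $1/(288L^3)$, since $\eta_0\leq1$. Otherwise, by Theorem~\ref{thm:window}(1) and the Cauchy--Schwarz inequality, the gains $G_j$ of its exchanges satisfy $\sum_j\sqrt{G_j}\leq1/4$. Then
\[
\prod_j(1-\sqrt{G_j})^2\geq\frac9{16},\qquad \prod_j(1+\sqrt{G_j})^2\leq e^{1/2}.
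\]
Let $\gamma$ be the value of $\bar g$ at the beginning of the window. By \eqref{eq:ratio}, $\gamma/2\leq\bar g\leq2\gamma$ throughout the window. By Step~1, the window is therefore $a$-regular with $a=36\gamma^2$, and each of its iterations starts with $\Gamma\geq\eta_0\gamma/2$. Theorem~\ref{thm:window}(2) gives a gain of at least $\eta_0^2/(144\kappa)$, as claimed.

\smallskip\noindent{\it Step 3: Summation.}
Suppose the stopping rule fails at the start of each of the first $N$ iterations. At these designs $\eta(\bw)>\epsilon$. By \eqref{eq:eff}, also $\eta(\bw)\geq1-e^{-h(\bw)/p}$. Hence $\eta(\bw)\geq\varphi(h(\bw))$ for the nondecreasing function
\[
\varphi(t)=\max\left\{\epsilon,\ \min\left\{\frac12,\frac t{2p}\right\}\right\}.
\]
By Step~2, each block has $\omega\leq\kappa'(h-h')/\varphi(h')^2$. At most $\log_2(1/\epsilon)$ blocks have $\varphi(h')<\varphi(h)/2$, and each has score at most $L+2$. Every other block satisfies $\omega\leq4\kappa'\int_{h'}^h\varphi(t)^{-2}dt$. Moreover,
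\[
\int_0^{h_0}\frac{dt}{\varphi(t)^2}\leq\frac{2p\epsilon}{\epsilon^2}+\int_{2p\epsilon}^\infty\frac{4p^2}{t^2}\,dt+4h_0=\frac{4p}\epsilon+4h_0 .
\]
Therefore $J\leq(L+2)\log_2(1/\epsilon)+16\kappa'(p/\epsilon+h_0)$. By Theorem~\ref{thm:count}, $N\leq(L+2)(s_0+J)$. Since $h_0=p\log\{1/{\rm eff}(\bw^0)\}$ and $\kappa'$ is an absolute constant times $L^3$, the theorem follows.
\hfill{$\Box$}

\end{document}
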